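\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Sg}{\mathbf{S}}
\newcommand{\FV}{F_{\V}}
\newcommand{\PV}{P_{\V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\hat}{\widehat}

\title{Free profinite semigroupoids and Lyapunov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The free profinite semigroupoid on a profinite graph embeds in the inverse limit of the free profinite semigroupoids on its finite quotients. Almeida and Costa asked whether this embedding can be proper. We show that it can, and we describe its image by means of Lyapunov functions on finite skew products. For graphs of subshifts we find the exact threshold in terms of factor complexity: the embedding is onto when the complexity is linear, while irreducible counterexamples exist below every superlinear bound. We also determine the pseudovarieties of semigroups relative to which an irreducible counterexample exists.
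\end{abstract}

\maketitle

\section*{Introduction}
Tilson's work~\cite{Til87} made categories and semigroupoids a standard tool for decomposing finite semigroups. Their profinite theory was developed by Jones~\cite{Jon96} and by Almeida and Weil~\cite{AW98}. When there are finitely many vertices, it runs parallel to the theory of profinite semigroups. However, the graphs that occur in applications, such as Cayley graphs of free profinite semigroups, often have a profinite space of vertices.

Let $\Gamma=\varprojlim\Gamma_i$ be an inverse limit of finite graphs. The obvious candidate for the free profinite semigroupoid on $\Gamma$ is the inverse limit $P(\Gamma)$ of the free profinite semigroupoids on the $\Gamma_i$. Almeida and Costa~\cite{AC09} found that the matter is more delicate. The closure in $P(\Gamma)$ of the set of finite paths need not be closed under composition, so that one may have to alternate products and limits in order to reach the closed subsemigroupoid $F(\Gamma)$ generated by $\Gamma$. They proved that it is $F(\Gamma)$ that is the free profinite semigroupoid on $\Gamma$. Their findings made it necessary to re-examine an earlier application of the theory~\cite{AC15}.

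This left a basic question: \emph{is there a profinite graph with $F(\Gamma)\neq P(\Gamma)$?} The question is studied in~\cite{AC09} and is restated as open in~\cite[Sections~2.2 and~4]{AC16}, both for arbitrary profinite graphs and for graphs of subshifts. In the latter case the $\Gamma_i$ are Rauzy graphs. Almeida and Costa proved that equality holds for minimal subshifts, and they worked in this semigroupoid to give a geometric interpretation of the Sch\"utzenberger group of such a subshift~\cite{AC16}. We know of no later answer.

In this paper we show that the answer is yes. The inclusion can be proper for the graph of a subshift, relative to any pseudovariety of semigroups (Theorem~\ref{thm:counter}). The reason is that an edge of $P(\Gamma)$ is a limit of paths in the finite quotients, and these paths are allowed to make small jumps when they are viewed in $\Gamma$. A continuous real function that is constant along the edges of $\Gamma$ can drift over many such jumps. It cannot drift under products and limits of true paths.

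We prove that this is essentially the only obstruction. An edge of $P(\Gamma)$ lies in $F(\Gamma)$ if and only if it does not increase any Lyapunov function on a finite skew product of $\Gamma$ (Theorem~\ref{thm:criterion}). An edge that does increase such a function passes through a whole interval of critical values. This yields equality for all sofic subshifts and for all subshifts with countably many minimal subshifts (Theorem~\ref{thm:countable}), and hence for all subshifts of linear complexity. The last result is optimal, because our counterexamples can be chosen irreducible and of complexity below any prescribed superlinear function. Relative to a pseudovariety $\V$, an irreducible counterexample exists precisely when $\V$ contains the two-element semilattice (Corollary~\ref{cor:dichotomy}).

Finally, we show that $F(\Gamma)=P(\Gamma)$ if and only if $F(\Gamma)$ is an inverse limit of finite semigroupoids (Theorem~\ref{thm:limit}). An unpublished example of Bergman, mentioned in~\cite{RS01,AC16}, shows that a residually finite compact semigroupoid need not be such a limit. It follows from our results that even a free one need not be.

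The dynamical ideas that we use are classical. For a dynamical system, the smallest closed transitive relation containing the dynamics can be smaller than Conley's chain relation~\cite{Con78}. Its description by continuous Lyapunov functions goes back to Auslander~\cite{Aus64}, and the comparison of the two relations through critical values is part of the same theory; see~\cite{Aki93,AA10}. Section~\ref{sec:lyapunov} adapts these ideas to labelled profinite graphs. What is new is the reduction of the algebraic question to this setting, and the results on subshifts in Sections~\ref{sec:equal} and~\ref{sec:proper}.

\section*{Outline}
Section~\ref{sec:graphs} defines the two semigroupoids and reduces their comparison to finite labellings. Section~\ref{sec:lyapunov} contains the criterion in terms of Lyapunov functions. We apply it in Section~\ref{sec:equal} to prove equality for several classes of subshifts, and in Section~\ref{sec:proper} to construct the counterexamples. Section~\ref{sec:limits} concerns inverse limits of finite semigroupoids.

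\section{Profinite graphs and semigroupoids}\label{sec:graphs}
\subsection{Basic definitions}
A \emph{graph} $\Gamma$ consists of a set $V(\Gamma)$ of vertices, a set $E(\Gamma)$ of edges, and source and target maps $s,t\colon E(\Gamma)\to V(\Gamma)$. We write $e\colon x\to y$ when $s(e)=x$ and $t(e)=y$. A \emph{semigroupoid} is a graph with an associative composition of consecutive edges, written from left to right. Semigroups are regarded as semigroupoids with one vertex. The non-empty paths of a graph $\Delta$ form the free semigroupoid $\Delta^+$. Compact spaces are assumed to be Hausdorff.

Throughout, $\V$ is a \emph{pseudovariety} of semigroups, that is, a class of finite semigroups closed under finite products, subsemigroups and quotients. The pseudovariety of all finite semigroups is denoted by $\Sg$.

Let $\Delta$ be a finite graph. A map $\lambda\colon E(\Delta)\to M$ with $M\in\V$ assigns to each path a \emph{label}, the product of the values of its edges. Call two paths $\lambda$-equivalent if they have the same source, the same target and the same label. The quotient $\Delta^+/\lambda$ is a finite semigroupoid. These quotients form an inverse system, whose limit we denote by $\hat F_{\V}(\Delta)$. The following properties hold by construction.
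\begin{itemize}
\item The semigroupoid $\hat F_{\V}(\Delta)$ is compact, it has the same vertices as $\Delta$, and the image of $\Delta^+$ is dense in it.
\item Each $\lambda$ as above extends to a continuous homomorphism from $\hat F_{\V}(\Delta)$ to $M$. These homomorphisms, together with $s$ and $t$, separate edges.
\item A homomorphism of finite graphs $\Delta\to\Delta'$ induces a continuous homomorphism $\hat F_{\V}(\Delta)\to\hat F_{\V}(\Delta')$.
\end{itemize}
In the usual terminology, $\hat F_{\V}(\Delta)$ is the free pro-$g\V$ semigroupoid on $\Delta$. For $\V=\Sg$ it is the profinite completion of $\Delta^+$. Indeed, the edges of a finite semigroupoid form a finite semigroup once a zero is adjoined and undefined products are set equal to it.

Now let $\Gamma=\varprojlim\Gamma_i$ be a \emph{profinite graph}, the limit of a directed system of finite graphs. Replacing each $\Gamma_i$ by the image of $\Gamma$, we assume that the projections $\Gamma\to\Gamma_i$ are onto. Put
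\[\PV(\Gamma):=\varprojlim\hat F_{\V}(\Gamma_i).\]
This is a compact semigroupoid with vertex space $V(\Gamma)$, and $\Gamma$ maps naturally into it. Let $\FV(\Gamma)$ be the smallest closed subsemigroupoid of $\PV(\Gamma)$ that contains the image of $\Gamma$. By~\cite{AC09} (see also~\cite[Section~2.2]{AC16}), $F_{\Sg}(\Gamma)$ is the free profinite semigroupoid on $\Gamma$. The question of Almeida and Costa is thus whether $F_{\Sg}(\Gamma)$ can differ from $P_{\Sg}(\Gamma)$.

\subsection{Labellings}
A \emph{$\V$-labelling} of $\Gamma$ is a continuous map $\lambda\colon E(\Gamma)\to M$, where $M\in\V$ is discrete. It factors through $E(\Gamma_i)$ for all sufficiently large $i$. Hence it labels the paths of these $\Gamma_i$, and it extends to a continuous homomorphism $\hat\lambda\colon\PV(\Gamma)\to M$.

We regard $V(\Gamma)\times M\times V(\Gamma)$ as the edge space of a compact semigroupoid on $V(\Gamma)$, with $(x,m,y)(y,m',z)=(x,mm',z)$. Then
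\[\pi_\lambda(p):=(s(p),\hat\lambda(p),t(p))\]
defines a continuous homomorphism from $\PV(\Gamma)$ to this semigroupoid, and it is the identity on vertices. Let $G_\lambda$ be the smallest closed subsemigroupoid that contains $(s(e),\lambda(e),t(e))$ for every $e\in E(\Gamma)$.

\begin{lemma}\label{lem:labels}
Let $\Gamma$ be a profinite graph.
\begin{enumerate}
\item A triple $(x,m,y)$ lies in $\pi_\lambda(\PV(\Gamma))$ if and only if, for all sufficiently large $i$, there is a path in $\Gamma_i$ with label $m$ from the image of $x$ to the image of $y$.
\item An edge $p$ of $\PV(\Gamma)$ lies in $\FV(\Gamma)$ if and only if $\pi_\lambda(p)\in G_\lambda$ for every $\V$-labelling $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For large $i$, let $C_i$ be the set of edges of $\hat F_{\V}(\Gamma_i)$ that have label $m$ and go from the image of $x$ to the image of $y$. It is clopen, so it is non-empty exactly when it contains a path. The fibre of $\pi_\lambda$ over $(x,m,y)$ is $\varprojlim C_i$. By compactness, this is non-empty exactly when all the $C_i$ are.

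(2) We first check that $\pi_\lambda(\FV(\Gamma))=G_\lambda$. The preimage of $G_\lambda$ is a closed subsemigroupoid containing the image of $\Gamma$, which gives one inclusion. For the other, $\pi_\lambda(\FV(\Gamma))$ is closed by compactness, and it is a subsemigroupoid because $\pi_\lambda$ is injective on vertices.

This proves the forward implication. Conversely, suppose that $\pi_\lambda(p)\in G_\lambda$ for all $\lambda$. Then the compact sets $\FV(\Gamma)\cap\pi_\lambda^{-1}(\pi_\lambda(p))$ are non-empty. They have the finite intersection property, since a finite product of $\V$-labellings is a $\V$-labelling. Let $p'$ belong to all of them. Then $p$ and $p'$ have the same source, the same target and the same value under every $\hat\lambda$. So they have the same image in each $\hat F_{\V}(\Gamma_i)$, and $p=p'\in\FV(\Gamma)$.
\end{proof}

\section{Lyapunov functions}\label{sec:lyapunov}
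\subsection{The image of the embedding}
Let $\lambda\colon E(\Gamma)\to M$ be a labelling. We write $M^1$ for $M$ with a \emph{new} identity $1$ adjoined, even if $M$ is already a monoid. The \emph{skew product} of $\Gamma$ by $\lambda$ is the graph with vertex space $V(\Gamma)\times M^1$ and with an edge
\[(s(e),h)\longrightarrow(t(e),h\lambda(e))\]
for each $e\in E(\Gamma)$ and $h\in M^1$. A \emph{Lyapunov function for $\lambda$} is a continuous map $f\colon V(\Gamma)\times M^1\to\RR$ that does not increase along these edges:
\[f(t(e),h\lambda(e))\leq f(s(e),h)\qquad(e\in E(\Gamma),\ h\in M^1).\]

We need Nachbin's separation theorem~\cite[Chapter~I]{Nac65} in the following form. \emph{Let $\preceq$ be a preorder on a compact space $Z$ that is closed in $Z\times Z$. If $z\not\preceq z'$, then there is a continuous order-preserving map $f\colon Z\to[0,1]$ with $f(z)=1$ and $f(z')=0$.} The theorem is usually stated for partial orders. The version for preorders follows by passing to the quotient by the associated closed equivalence relation.

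\begin{theorem}\label{thm:criterion}
Let $\Gamma$ be a profinite graph and let $p\colon x\to y$ be an edge of $\PV(\Gamma)$. The following are equivalent:
\begin{enumerate}
\item $p$ lies in $\FV(\Gamma)$;
\item $f(y,\hat\lambda(p))\leq f(x,1)$ for every $\V$-labelling $\lambda$ and every Lyapunov function $f$ for $\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and fix $\lambda$ and $f$. Consider the triples $(x',m,y')$ such that $f(y',hm)\leq f(x',h)$ for all $h\in M^1$. They form a closed subsemigroupoid that contains the generators of $G_\lambda$, and therefore contains $G_\lambda$. Lemma~\ref{lem:labels}(2) now gives (2).

Assume that (1) fails. By the same lemma there is a $\V$-labelling $\lambda$ with $(x,m,y)\notin G_\lambda$, where $m=\hat\lambda(p)$. Define a relation on $V(\Gamma)\times M^1$ by declaring $(y',h')\preceq(x',h)$ when the two pairs are equal, or when $h'=hm'$ for some $m'\in M$ with $(x',m',y')\in G_\lambda$. This relation is transitive because $G_\lambda$ is a subsemigroupoid. It is closed because $G_\lambda$ is closed and $M$ is finite.

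Since $1\notin M$ and $(x,m,y)\notin G_\lambda$, we have $(y,m)\not\preceq(x,1)$. Nachbin's theorem provides a continuous order-preserving $f$ with $f(y,m)>f(x,1)$. The target of each edge of the skew product is $\preceq$ its source, so $f$ is a Lyapunov function for $\lambda$. Thus (2) fails.
\end{proof}

In particular, if $\FV(\Gamma)=\PV(\Gamma)$, then the same equality holds for every subpseudovariety of $\V$. Indeed, by Lemma~\ref{lem:labels}(1), the set of triples on which a Lyapunov function for $\lambda$ has to be tested depends only on $\lambda$.

\subsection{Critical values}
A real number $r$ is a \emph{critical value} of a Lyapunov function $f$ if the skew product has a bi-infinite path at all of whose vertices $f$ takes the value $r$. The next result says that an edge which increases $f$ must linger at every level that it crosses.

\begin{proposition}\label{prop:critical}
Let $p\colon x\to y$ be an edge of $\PV(\Gamma)$ and let $f$ be a Lyapunov function for a $\V$-labelling $\lambda$. Every $r$ with $f(x,1)<r<f(y,\hat\lambda(p))$ is a critical value of $f$.
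\end{proposition}
\begin{proof}
Given an index $i$, an integer $N\geq1$ and $\varepsilon>0$, let $D(i,N,\varepsilon)$ be the set of sequences $(e_k,h_k)_{k\in\ZZ}$ in $E(\Gamma)\times M^1$ such that, whenever $|k|\leq N$,
\begin{itemize}
\item $t(e_k)$ and $s(e_{k+1})$ have the same image in $\Gamma_i$,
\item $h_{k+1}=h_k\lambda(e_k)$, and
\item $|f(s(e_k),h_k)-r|\leq\varepsilon$.
\end{itemize}
These are closed subsets of a compact space, and any finitely many of them contain a further one. A point in all of them is a bi-infinite path of the skew product on which $f$ equals $r$. So it suffices to show that each $D(i,N,\varepsilon)$ is non-empty.

Choose $\eta>0$ with $(2N+3)\eta\leq\min\{\varepsilon,\,r-f(x,1)\}$. By uniform continuity, after increasing $i$ we may assume that $|f(z,h)-f(z',h)|\leq\eta$ whenever the vertices $z,z'$ have the same image in $\Gamma_i$. By Lemma~\ref{lem:labels}(1), we may also assume that $\Gamma_i$ has a path with label $m=\hat\lambda(p)$ from the image of $x$ to the image of $y$. Lift its edges, one at a time, to edges $e_0,\dots,e_{L-1}$ of $\Gamma$. Put $h_0=1$ and $h_{k+1}=h_k\lambda(e_k)$, so that $h_L=m$. Put $f_k=f(s(e_k),h_k)$ for $k<L$, and $f_L=f(y,m)$. Then
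\[f_0\leq f(x,1)+\eta,\qquad f_{k+1}\leq f(t(e_k),h_{k+1})+\eta\leq f_k+\eta\quad(0\leq k<L).\]

Let $K$ be the least index with $f_K\geq r$; there is one because $f_L>r$. From $r\leq f_K\leq f(x,1)+(K+1)\eta$ we get $K\geq2N+2$. For $1\leq j\leq2N+2$ we have
\[r-\varepsilon\leq r-j\eta\leq f_{K-j}<r.\]
Renumber the $2N+2$ pairs $(e_k,h_k)$ with $K-2N-2\leq k<K$ by $-N,\dots,N+1$, and fill in the other coordinates arbitrarily. The resulting sequence lies in $D(i,N,\varepsilon)$.
\end{proof}

Theorem~\ref{thm:criterion} and Proposition~\ref{prop:critical} combine to give a sufficient condition for equality.

\begin{corollary}\label{cor:critical}
Suppose that every Lyapunov function for a $\V$-labelling of $\Gamma$ has at most countably many critical values. Then $\FV(\Gamma)=\PV(\Gamma)$.\qed
\end{corollary}

\section{Subshifts that generate the limit}\label{sec:equal}
We follow~\cite{LM95} for symbolic dynamics. A \emph{subshift} over a finite alphabet $A$ is a non-empty closed set $X\subseteq A^{\ZZ}$ with $\sigma(X)=X$, where $\sigma$ is the shift. Its \emph{language} $L(X)$ is the set of finite non-empty factors of its points, and $L_n(X)$ is the set of those of length $n$. The function $n\mapsto|L_n(X)|$ is the \emph{complexity} of $X$. A subshift is \emph{minimal} if it properly contains no subshift. It is \emph{irreducible} if for all $u,v\in L(X)$ there is a word $w$ with $uwv\in L(X)$. It is \emph{sofic} if it is the image, under a continuous map commuting with $\sigma$, of the \emph{edge shift} of a finite graph, which is the space of its bi-infinite paths.

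The \emph{graph of $X$}, denoted $\Sigma(X)$, has vertex space $X$ and one edge $x\to\sigma(x)$ for each $x\in X$. The \emph{Rauzy graph} $\Sigma_{2n}(X)$ has vertex set $L_{2n}(X)$ and edge set $L_{2n+1}(X)$, each edge going from its prefix to its suffix of length $2n$. Sending the vertex $x$ to $x_{-n}\cdots x_{n-1}$, and the edge leaving it to $x_{-n}\cdots x_n$, identifies $\Sigma(X)$ with $\varprojlim\Sigma_{2n}(X)$. We abbreviate $\FV(\Sigma(X))$ and $\PV(\Sigma(X))$ to $\FV(X)$ and $\PV(X)$.

A labelling of $\Sigma(X)$ is simply a continuous map $\lambda\colon X\to M$. The skew product is the graph of the continuous map
\[T\colon X\times M^1\to X\times M^1,\qquad T(x,h)=(\sigma(x),h\lambda(x)),\]
and a Lyapunov function is a continuous $f$ with $f\circ T\leq f$.

\subsection{Minimal and sofic subshifts}
Fix a labelling $\lambda\colon X\to M$ and a Lyapunov function $f$ for it. For a critical value $r$, let $X_r$ be the set of $x\in X$ for which there is a bi-infinite path $(\sigma^j(x),h_j)_{j\in\ZZ}$ of the skew product on which $f$ equals $r$. The space of all such paths is compact and shift-invariant, so $X_r$ is a subshift of $X$.

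\begin{lemma}\label{lem:finitelymany}
Let $W\subseteq X$ be a subshift that is minimal or sofic. Then $X_r$ meets $W$ for only finitely many critical values $r$.
\end{lemma}
\begin{proof}
Suppose that $W$ is minimal, and fix $x\in W$. If $X_r$ meets $W$, then it contains $W$. So $r=f(x,h)$ for some $h$ in the finite set $M^1$.

Suppose that $W$ is the image under $\psi$ of the edge shift of a finite graph $\Delta$. Passing to a higher block presentation, we may assume that $\lambda(\psi(\xi))$ depends only on the edge $\xi_0$. This gives a labelling of $\Delta$. Let $\Delta'$ be the corresponding skew product, which is a finite graph. For a bi-infinite path $\zeta=(\xi_j,h_j)_{j\in\ZZ}$ of $\Delta'$, put $g(\zeta)=f(\psi(\xi),h_0)$. Then $g$ is continuous and $g\circ\sigma\leq g$.

We claim that $g$ is constant on the edge shift of each strongly connected component of $\Delta'$. The inequality $g\circ\sigma\leq g$ is an equality at periodic points. These are dense in such an edge shift, so $g$ is invariant there. The claim follows because the edge shift has a dense orbit.

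If $X_r$ meets $W$, then lifting along $\psi$ gives a bi-infinite path $\zeta$ of $\Delta'$ with $g(\sigma^j(\zeta))=r$ for all $j$. From some point on, $\zeta$ stays in one strongly connected component. Any accumulation point of $\sigma^j(\zeta)$, as $j\to\infty$, lies in the edge shift of that component. Hence $r$ is one of the finitely many constants in the claim.
\end{proof}

\begin{theorem}\label{thm:countable}
Let $X$ be a subshift. Suppose that all but countably many minimal subshifts of $X$ are contained in sofic subshifts of $X$. Then $\FV(X)=\PV(X)$ for every pseudovariety $\V$.

In particular, this holds if $X$ is sofic, and it holds if $X$ has only countably many minimal subshifts.
\end{theorem}
\begin{proof}
There are only countably many sofic subshifts over a given alphabet. So there is a countable family of subshifts of $X$, each minimal or sofic, such that every minimal subshift of $X$ lies in a member of the family. Let $f$ be a Lyapunov function. Each $X_r$ contains a minimal subshift, and so meets a member of the family. By Lemma~\ref{lem:finitelymany}, $f$ has at most countably many critical values. Now apply Corollary~\ref{cor:critical}.
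\end{proof}

\begin{corollary}\label{cor:linear}
If $\liminf_n|L_n(X)|/n<\infty$, then $\FV(X)=\PV(X)$ for every pseudovariety $\V$.
\end{corollary}
\begin{proof}
Suppose that $X$ contains $k$ distinct infinite minimal subshifts. They are pairwise disjoint, so by compactness no two of them share a factor of length $n$ once $n$ is large. Each of them has more than $n$ factors of length $n$, by the Morse--Hedlund theorem~\cite{MH38}. Hence $k\leq\liminf_n|L_n(X)|/n$. The finite minimal subshifts are periodic orbits, and there are only countably many of these. Thus Theorem~\ref{thm:countable} applies.
\end{proof}

\subsection{Pseudovarieties without semilattices}
For irreducible subshifts, a restriction on the labellings can replace the restriction on the minimal subshifts.

\begin{theorem}\label{thm:LG}
Suppose that $\V$ does not contain the two-element semilattice. Then $\FV(X)=\PV(X)$ for every irreducible subshift $X$.
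\end{theorem}
\begin{proof}
Let $\lambda\colon X\to M$ be a $\V$-labelling and let $K$ be the minimal ideal of $M$. Every idempotent $e$ of $M$ lies in $K$. Otherwise, $e$ and an idempotent of the subsemigroup $eKe\subseteq K$ would form a two-element semilattice. We use two standard facts about finite semigroups~\cite{RS09}. First, every product of $N:=|M|$ elements has an idempotent factor, and so lies in $K$. Second, $Km$ is a minimal left ideal of $M$ for each $m\in K$.

Since $X$ is irreducible, it has a point $x$ such that every word of $L(X)$ occurs infinitely often in $x_0x_1\cdots$. Let $f$ be a Lyapunov function for $\lambda$. For $h\in K$, the sequence $f(T^j(x,h))$, $j\geq0$, is bounded and non-increasing; call its limit $r(h)$. We show that every critical value of $f$ is one of the finitely many numbers $r(h)$. Corollary~\ref{cor:critical} then finishes the proof.

Let $(\sigma^j(y),h_j)_{j\in\ZZ}$ be a path on which $f$ equals $r$. Each $h_j$ is the product of $h_{j-N}$ with $N$ elements of $M$, so $h_j\in K$. Put
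\[m=\lambda(\sigma^{-N}(y))\cdots\lambda(\sigma^{-1}(y))\in K.\]
Then $h_0=h_{-N}m\in Km$. Choose integers $j_k\to\infty$ with $\sigma^{j_k}(x)\to y$. By continuity of $\lambda$, for large $k$ we can write
\[\lambda(x)\lambda(\sigma(x))\cdots\lambda(\sigma^{j_k-1}(x))=u_km\]
with $u_k\in M$. The set $Ku_km$ is a left ideal contained in $Km$, so it equals $Km$. Thus $h_0=hu_km$ for some $h\in K$. Passing to a subsequence, we may assume that $h$ does not depend on $k$. Then $T^{j_k}(x,h)$ converges to $(y,h_0)$, and therefore $r=f(y,h_0)=r(h)$.
\end{proof}

\section{Subshifts that do not generate the limit}\label{sec:proper}
We construct two subshifts $X\subseteq Y$. On $X$, the frequency of a letter is a continuous invariant function, and yet the Rauzy graphs contain paths along which it drifts from $0$ to $1$. The subshift $Y$ is irreducible, and an extra letter marks the places where its points leave the language of $X$.

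\subsection{The construction}
Fix positive integers $N_0,N_1,\dots$, to be chosen later, and put $d_k=2^{k+1}+3$. For each $k\geq0$ we define the \emph{words of level $k$}, namely $w_{k,0},\dots,w_{k,2^k}$ and $z_k$, over the alphabet $\{a,b,c\}$. Start with $w_{0,0}=a$, $w_{0,1}=b$ and $z_0=c$, and let
\begin{align*}
w_{k+1,2j}&=w_{k,j}^{2d_kN_k} &&(0\leq j\leq2^k),\\
w_{k+1,2j+1}&=w_{k,j}^{d_kN_k}\,w_{k,j+1}^{d_kN_k} &&(0\leq j<2^k),\\
z_{k+1}&=z_k^{2N_k}\,w_{k,0}^{2N_k}\,z_k^{2N_k}\,w_{k,1}^{2N_k}\cdots z_k^{2N_k}\,w_{k,2^k}^{2N_k}\,z_k^{2N_k}.
\end{align*}
The last product consists of $d_k$ powers. Hence all words of level $k$ have the same length $\ell_k$, where $\ell_0=1$ and $\ell_{k+1}=2d_kN_k\ell_k$.

Each $w_{k,j}$ occurs in $w_{k+1,2j}$ with letters on both sides of it, and likewise $z_k$ occurs in $z_{k+1}$. So there is a subshift $X$ whose language is the set of factors of the words $w_{k,j}$, and a subshift $Y$ whose language is the set of factors of the words $z_k$. Since $w_{k,j}$ is a factor of $z_{k+1}$, we have $X\subseteq Y$. Since $w_{k,0}=a^{\ell_k}$ and $w_{k,2^k}=b^{\ell_k}$, the constant sequences $a^{\ZZ}$ and $b^{\ZZ}$ lie in $X$.

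\begin{lemma}\label{lem:Y}
The subshift $Y$ is irreducible. Every word of $L(Y)$ without the letter $c$ belongs to $L(X)$.
\end{lemma}
\begin{proof}
Any two words of $L(Y)$ are factors of a common $z_k$, and $z_kz_k\in L(Y)$. This gives irreducibility. Each $z_k$ begins and ends with $c$. By induction, each maximal non-empty factor of $z_k$ without $c$ has the form $w_{i,j}^{2N_i}$, and this is a factor of $w_{i+1,2j}$.
\end{proof}

\begin{lemma}\label{lem:complexity}
Let $g\colon\mathbb N\to\RR$ satisfy $g(n)/n\to\infty$. The integers $N_k$ can be chosen so that $|L_n(Y)|\leq g(n)$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
Put $n_k=N_k\ell_k$; this sequence is strictly increasing. Let $k\geq1$ and $n_{k-1}<n\leq n_k$. Every word of level greater than $k$ is a product of blocks $u^{N_k}$, with $u$ of level $k$. There are at most $2^k+2<d_{k-1}$ such blocks, and each has length $n_k$.

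A word of $L_n(Y)$ therefore occurs inside one block, or across the boundary between two consecutive blocks. There are at most $d_{k-1}\ell_k$ words of the first kind and at most $d_{k-1}^2n$ of the second. As $\ell_k=2d_{k-1}n_{k-1}<2d_{k-1}n$, we obtain
\[|L_n(Y)|\leq3d_{k-1}^2\,n.\]
It remains to choose the $N_k$ one after another, so large that $g(n)\geq3d_k^2n$ for all $n>N_k\ell_k$.
\end{proof}

\subsection{A continuous frequency}
For a non-empty word $u$, let $\beta(u)$ be the number of occurrences of $b$ in $u$ divided by $|u|$. By induction, $\beta(w_{k,j})=j/2^k$. Put
\[\varepsilon(n)=\inf_{k\geq0}\,\bigl(2^{-k}+4\ell_k/n\bigr),\]
and note that $\varepsilon(n)\to0$ as $n\to\infty$.

\begin{lemma}\label{lem:frequency}
If $v\in L(X)$ and $u$ is a non-empty factor of $v$, then $|\beta(u)-\beta(v)|\leq\varepsilon(|u|)$.
\end{lemma}
\begin{proof}
Fix $k$. The word $v$ is a factor of some $w_{l,i}$ with $l\geq k$. Choose $0\leq j<2^k$ with $j2^{l-k}\leq i\leq(j+1)2^{l-k}$. Then $w_{l,i}$ is a product of copies of $w_{k,j}$ and $w_{k,j+1}$. This follows by induction on $l$, since for $l>k$ the word $w_{l,i}$ is a product of copies of $w_{l-1,\lfloor i/2\rfloor}$ and $w_{l-1,\lceil i/2\rceil}$.

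Any non-empty factor $u'$ of $w_{l,i}$ thus consists of whole copies of these two words and at most $2\ell_k$ further letters. So $\beta(u')$ is within $2\ell_k/|u'|$ of the interval $[j/2^k,(j+1)/2^k]$. Applying this to $u$ and to $v$ gives $|\beta(u)-\beta(v)|\leq2^{-k}+4\ell_k/|u|$.
\end{proof}

\begin{proposition}\label{prop:phi}
There is a continuous function $\phi\colon Y\to[0,1]$ such that $\phi(a^{\ZZ})=0$, $\phi(b^{\ZZ})=1$, and $\phi(\sigma(y))=\phi(y)$ whenever $y_0\neq c$.
\end{proposition}
\begin{proof}
For $y\in Y$, let $I(y)$ be the set of integers lying strictly between the last negative position of $c$ in $y$ and the first non-negative position of $c$ in $y$. If one of these positions does not exist, then $I(y)$ is unbounded on that side. For a finite interval $J$, write $y_J$ for the corresponding factor of $y$. By Lemma~\ref{lem:Y}, $y_J\in L(X)$ for every non-empty finite interval $J\subseteq I(y)$.

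If $I(y)$ is empty, put $\phi(y)=0$. Otherwise let $\phi(y)$ be the limit of $\beta(y_J)$ as the finite interval $J$ increases to $I(y)$. By Lemma~\ref{lem:frequency} the limit exists, and
\begin{equation}\label{eq:approx}
|\phi(y)-\beta(y_J)|\leq\varepsilon(|J|)
\end{equation}
for every non-empty finite interval $J\subseteq I(y)$. The values at $a^{\ZZ}$ and $b^{\ZZ}$ are clear. If $y_0\neq c$, then $I(\sigma(y))=I(y)-1$, and so $\phi(\sigma(y))=\phi(y)$.

If $I(y)$ is finite, then $\phi$ is constant near $y$. If $I(y)$ is infinite, take a long finite interval $J\subseteq I(y)$. For all $y'$ sufficiently close to $y$, we have $J\subseteq I(y')$ and $y'_J=y_J$. Then \eqref{eq:approx} gives $|\phi(y)-\phi(y')|\leq2\varepsilon(|J|)$. Hence $\phi$ is continuous.
\end{proof}

\subsection{The missing edges}
In the Rauzy graphs, nothing prevents the frequency from changing.

\begin{lemma}\label{lem:path}
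For every $n\geq1$, there is a path from $a^{2n}$ to $b^{2n}$ in $\Sigma_{2n}(X)$.
\end{lemma}
\begin{proof}
Choose $k$ with $\ell_k\geq2n$ and consider the word
\[w_{k,0}\,w_{k,1}\cdots w_{k,2^k}.\]
It begins with $a^{2n}$ and ends with $b^{2n}$. Each of its factors of length $2n+1$ lies in some $w_{k,j}w_{k,j+1}$, which is a factor of $w_{k+1,2j+1}$. So these factors belong to $L(X)$. Read from left to right, they form the required path.
\end{proof}

We can now answer the question of Almeida and Costa.

\begin{theorem}\label{thm:counter}
Let $g\colon\mathbb N\to\RR$ satisfy $g(n)/n\to\infty$. There are subshifts $X\subseteq Y$, with $X$ over two letters, $Y$ irreducible, and $|L_n(Y)|\leq g(n)$ for all sufficiently large $n$, such that:
\begin{enumerate}
\item $\FV(X)\neq\PV(X)$ for every pseudovariety $\V$;
\item $\FV(Y)\neq\PV(Y)$ for every pseudovariety $\V$ that contains the two-element semilattice.
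\end{enumerate}
In particular, for both subshifts the free profinite semigroupoid is a proper subsemigroupoid of the inverse limit of the free profinite semigroupoids on the Rauzy graphs.
\end{theorem}
\begin{proof}
Take the subshifts constructed above, with the $N_k$ given by Lemma~\ref{lem:complexity}. Let $\phi$ be as in Proposition~\ref{prop:phi}.

(1) Label $\Sigma(X)$ by the one-element semigroup. By Lemmas~\ref{lem:path} and~\ref{lem:labels}(1), $\PV(X)$ has an edge $p\colon a^{\ZZ}\to b^{\ZZ}$. The letter $c$ does not occur in $X$, so $f(x,h)=\phi(x)$ is a Lyapunov function. It takes the value $0$ over $a^{\ZZ}$ and the value $1$ over $b^{\ZZ}$. By Theorem~\ref{thm:criterion}, $p\notin\FV(X)$.

(2) Let $M=\{e,0\}$ be the two-element semilattice, with zero $0$. Put $\lambda(y)=0$ if $y_0=c$, and $\lambda(y)=e$ otherwise. The paths of Lemma~\ref{lem:path} are also paths in the Rauzy graphs of $Y$, where they have label $e$. By Lemma~\ref{lem:labels}(1), $\PV(Y)$ has an edge $p\colon a^{\ZZ}\to b^{\ZZ}$ with $\hat\lambda(p)=e$. Define a continuous function on $Y\times M^1$ by
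\[f(y,1)=f(y,e)=\phi(y),\qquad f(y,0)=-1.\]
An edge of the skew product that ends in $Y\times\{0\}$ does not increase $f$, since $-1$ is the minimum of $f$. Any other edge starts at a vertex $(y,h)$ with $h\neq0$ and $y_0\neq c$, and then it preserves $f$. So $f$ is a Lyapunov function. Since $f(b^{\ZZ},e)=1>0=f(a^{\ZZ},1)$, Theorem~\ref{thm:criterion} shows that $p\notin\FV(Y)$.
\end{proof}

Theorem~\ref{thm:counter} shows that the growth condition in Corollary~\ref{cor:linear} cannot be replaced by any superlinear bound. Together with Theorem~\ref{thm:LG}, it also determines the role of the pseudovariety.

\begin{corollary}\label{cor:dichotomy}
The equality $\FV(X)=\PV(X)$ holds for all irreducible subshifts $X$ if and only if $\V$ does not contain the two-element semilattice.\qed
\end{corollary}

\section{Inverse limits of finite semigroupoids}\label{sec:limits}
A compact semigroupoid is called \emph{profinite} in~\cite{AC09,AC16} when its continuous homomorphisms into finite semigroupoids separate points. For semigroups this is equivalent to being an inverse limit of finite objects. We now determine which free profinite semigroupoids are such limits.

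\begin{lemma}\label{lem:factor}
Let $S=\varprojlim S_j$ be an inverse limit of finite semigroupoids, with projections $q_j$. Every continuous homomorphism $\alpha$ from $S$ to a finite semigroupoid $R$ has the form $\alpha'\circ q_j$ for some $j$ and some homomorphism $\alpha'\colon S_j\to R$.
\end{lemma}
\begin{proof}
By compactness there is an index $i$ such that $\alpha$, as a map on vertices and edges, factors through $q_i(S)$. The vertices, the edges and the pairs of consecutive edges of $S$ are the inverse limits of the corresponding finite sets for the $S_j$. So there is $j\geq i$ such that each vertex, edge or pair of consecutive edges of $S_j$ has the same image in $S_i$ as some vertex, edge or pair of consecutive edges of $S$, respectively. The composite $S_j\to q_i(S)\to R$ is then defined, and it preserves sources, targets and products. It is the required $\alpha'$.
\end{proof}

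\begin{theorem}\label{thm:limit}
For a profinite graph $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $F_{\Sg}(\Gamma)=P_{\Sg}(\Gamma)$;
\item the free profinite semigroupoid $F_{\Sg}(\Gamma)$ is an inverse limit of finite semigroupoids.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $F=F_{\Sg}(\Gamma)$ and $P=P_{\Sg}(\Gamma)$. By construction, $P$ is the inverse limit of the finite semigroupoids $\Gamma_i^+/\lambda$. Here $(i,\lambda)\leq(i',\lambda')$ means that $i\leq i'$ and that the projection sends $\lambda'$-equivalent paths to $\lambda$-equivalent paths. This preorder is directed, so (1) implies (2).

For the converse, let $\theta$ be a continuous graph homomorphism from $\Gamma$ to a finite semigroupoid $R$. It factors through some $\Gamma_i$, and so extends, through $\hat F_{\Sg}(\Gamma_i)$, to a continuous homomorphism $\hat\theta\colon P\to R$. This extension does not depend on $i$, and
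\begin{equation}\label{eq:natural}
\hat{\alpha'\circ\theta}=\alpha'\circ\hat\theta
\end{equation}
for every homomorphism $\alpha'$ from $R$ to a finite semigroupoid. The maps $\hat\theta$ separate the points of $P$.

Suppose that $F=\varprojlim S_j$ with the $S_j$ finite. Let $q_j$ be the projections, and let $\theta_j$ be the restriction of $q_j$ to $\Gamma$. By \eqref{eq:natural}, the maps $\hat{\theta_j}$ are compatible. They therefore define a map $\rho\colon P\to F$ with $q_j\circ\rho=\hat{\theta_j}$ for all $j$.

Let $\theta\colon\Gamma\to R$ be as above. By Lemma~\ref{lem:factor}, the restriction of $\hat\theta$ to $F$ is $\alpha'\circ q_j$ for some $j$ and some homomorphism $\alpha'\colon S_j\to R$. In particular, $\theta=\alpha'\circ\theta_j$. Using \eqref{eq:natural} again, we get
\[\hat\theta(\rho(p))=\alpha'(q_j(\rho(p)))=\alpha'(\hat{\theta_j}(p))=\hat\theta(p)\]
for every $p\in P$. Since $\theta$ was arbitrary, $p=\rho(p)\in F$.
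\end{proof}

\begin{corollary}
The free profinite semigroupoids on the graphs of the subshifts in Theorem~\ref{thm:counter} are not inverse limits of finite semigroupoids. Those on the graphs of the subshifts in Theorem~\ref{thm:countable} are.\qed
\end{corollary}

\section*{Conclusion and further work}
The inverse limit of the free profinite semigroupoids on the finite quotients of a profinite graph need not be generated by that graph. The edges that are not generated are exactly those that increase a Lyapunov function on some finite skew product. For a subshift, this can happen only if there are uncountably many minimal subshifts, and it can happen as soon as the complexity is allowed to be superlinear.

Our examples use only the trivial semigroup and the two-element semilattice. It would be interesting to know how much more the pseudovariety can matter. For instance, is there a subshift for which equality holds relative to the aperiodic semigroups, but not relative to all finite semigroups? One may also ask which profinite graphs arising in semidirect product decompositions satisfy the hypothesis of Corollary~\ref{cor:critical}. For those graphs the inverse limit can be used in place of the free object.

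\end{document}
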